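\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
We determine the Hodge-filtered $V$-filtration of non-degenerate polynomials and systems of polynomials, with no restriction on the singular locus. This extends Howald's formula from multiplier ideals to all Hodge ideals and microlocal multiplier ideals, and it gives the Hodge filtration on the local cohomology of totally non-degenerate complete intersections.
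\end{abstract}

\title[Hodge ideals of non-degenerate singularities]{The Hodge ideals and $V$-filtrations of non-degenerate hypersurfaces and complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $Z$ be a hypersurface in a smooth complex variety $X$, defined by $f\in\cO_X(X)$. The direct image of $\cO_X$ under the graph embedding of $f$ is the module
$$
B_f=\bigoplus_{k\geq 0}\cO_X\partial_t^k\delta_f .
$$
It carries the Hodge filtration $F_\bullet$, given by the order in $\partial_t$, and the $V$-filtration of Malgrange and Kashiwara \cite{Kas83}. Many invariants of the singularities of $Z$ are read off from the intersections $F_pV^\alpha B_f=F_pB_f\cap V^\alpha B_f$. For $p=0$ one gets the multiplier ideals of $f$ \cite{BS05}. For arbitrary $p$ one gets the \emph{Hodge ideals} $I_p(\alpha Z)$ of Musta\c{t}\u{a} and Popa (see \cite{MP19a}, \cite{MP19b}, and \cite{MP20}), as well as Saito's \emph{microlocal multiplier ideals} $\widetilde V^\gamma\cO_X$ \cite{Sai17}, which Schnell and Yang study as higher multiplier ideals \cite{SY}. The first jump of the latter ideals is the minimal exponent of $f$. A tuple $\bff=(f_1,\dots,f_r)$ has a similar bifiltered module $B_{\bff}$ \cite{BMS06}. When $\bff$ is a regular sequence, this module determines the Hodge filtration on the local cohomology along its zero locus (see \cite{MP22} and \cite{CDMO24}).

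The basic explicit formulas for multiplier ideals are due to Howald, who expressed them through the Newton polyhedron for monomial ideals \cite{How01} and for Newton non-degenerate polynomials \cite{How03}. These formulas allow arbitrary singular loci. The problem of extending them to $p>0$ has been solved for isolated hypersurface singularities. Saito \cite{Sai88b} and Varchenko and Khovanskii \cite{VK85} identified the $V$-filtration on the Milnor algebra with the Newton filtration. Saito \cite{Sai09} computed the Hodge filtration in the weighted homogeneous case, and Zhang \cite{Zha21} computed the Hodge ideals of $\Q$-divisors in the weighted homogeneous and in the convenient non-degenerate case. For non-isolated singularities there are results for particular classes, such as \cite{PR21} and \cite{BD24}, and there are algorithms (see \cite{Bla22} and \cite{LP26}), but to our knowledge no analogue of Howald's formula was available. In higher codimension, Chen, Dirks, and Olano \cite{CDO25} treated weighted homogeneous isolated complete intersections, and Lee \cite{Lee26} computed the minimal exponent of non-degenerate complete intersections, isolated or not.

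In this paper we solve the problem for every $p$, in every codimension, and for arbitrary singular loci. To state the results, let $f\in\C[x_1,\dots,x_n]$ be nonzero with $f(0)=0$, and let $P=P(f)$ be its Newton polyhedron. Write $\one=(1,\dots,1)$. For $u\in\Z^n_{\geq0}$ and $\gamma\in\Q$, we put
$$
\nu_P(u)=\max\{c>0\mid u+\one\in cP\}
\qquad\text{and}\qquad
\cN^\gamma_P=\big(x^u\mid \nu_P(u)\geq\gamma\big)\subset\cO_{\A^n}.
$$
Thus $\cN_P^\gamma$ is the unit ideal for $\gamma\leq 0$. Howald's formula for $f$ involves these ideals for $\gamma\leq1$.

\begin{theorem}\label{main}
If $f$ is Newton non-degenerate, then there is an open neighborhood $X$ of $0\in\A^n$ on which
\begin{equation}\label{main formula}
F_pV^\alpha B_f=\sum_{k=0}^pF_{p-k}\cD_X\cdot\cN_P^{\alpha+k}\partial_t^k\delta_f
\end{equation}
for all $p\geq0$ and all rational $\alpha\in(0,1]$.
\end{theorem}

Non-degeneracy is recalled in Section \ref{toric}. It is a condition on the bounded faces of $P$ only, and we do not require $f$ to be convenient or reduced.

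Let $J_f=(\partial_{x_1}f,\dots,\partial_{x_n}f)$. For $p\geq0$ and $\alpha\in(0,1]\cap\Q$, let $I_p^{\rm Newt}(f,\alpha)$ be the ideal generated by the polynomials
$$
f^{\alpha+p}\,\partial_x^c\big(x^uf^{-\alpha-k}\big),
\qquad\text{where }k\geq0,\quad k+|c|\leq p,\quad \nu_P(u)\geq\alpha+k.
$$

\begin{corollary}\label{ideals}
In the setting of Theorem \ref{main}, the following hold on $X$:
\begin{enumerate}
\item[i)] For every $\gamma\in\Q$, we have
$$
\widetilde V^\gamma\cO_X=\sum_{j\geq0}J_f^{\,j}\cdot\cN_P^{\gamma-j}.
$$
\item[ii)] If the hypersurface $Z$ defined by $f$ is reduced, then $I_p(\alpha Z)=I_p^{\rm Newt}(f,\alpha)$ for all $p\geq0$ and all rational $\alpha\in(0,1]$.
\end{enumerate}
\end{corollary}

Part i) produces explicit roots of the Bernstein-Sato polynomial (see Corollary \ref{roots}). One of the inclusions in part ii) holds without non-degeneracy.

\begin{theorem}\label{upper bound}
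If $f\in\C[x_1,\dots,x_n]$ defines any reduced hypersurface $Z$ through $0$, then in a neighborhood of $0$ we have $I_p(\alpha Z)\subset I_p^{\rm Newt}(f,\alpha)$ for all $p\geq0$ and all rational $\alpha\in(0,1]$.
\end{theorem}

We turn to several functions. Let $f_1,\dots,f_r\in\C[x_1,\dots,x_n]$ be nonzero and vanish at $0$. We call $\bff=(f_1,\dots,f_r)$ \emph{totally non-degenerate} if each nonempty subtuple is Khovanskii non-degenerate. This is the non-degeneracy hypothesis of \cite[Theorem 1.2]{Lee26}. It holds for polynomials with prescribed supports and general coefficients, and it holds for every tuple of monomials. Let $G\subset\R^{n+r}$ be the Newton polyhedron of $\sum_{i=1}^ry_if_i$.

\begin{theorem}\label{tuples}
If $\bff$ is totally non-degenerate, then there is an open neighborhood $X$ of $0\in\A^n$ on which, for all $p\geq 0$ and $\lambda\in\Q$, we have
$$
F_pV^\lambda B_{\bff}=\sum_{u,b,e}F_{p-|b|}\cD_X\cdot t^e\cdot x^u\partial_t^b\delta_{\bff}.
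$$
The sum is over those $u\in\Z^n_{\geq0}$ and $b,e\in\Z^r_{\geq0}$ that satisfy $\nu_G(u,b)-|b|+|e|\geq\lambda$.
\end{theorem}

The tuple need not be a regular sequence, so the theorem also extends Howald's formula for monomial ideals. For regular sequences, it leads to a description of the Hodge filtration on local cohomology by Minkowski sums.

\begin{corollary}\label{local cohomology}
Suppose that $\bff$ is totally non-degenerate and defines a complete intersection $Z$ of codimension $r$ near $0$. On a neighborhood $X$ of $0$, for every $p\geq0$, we have
$$
F_p\cH^r_Z(\cO_X)=\sum_{u,b}F_{p-|b|}\cD_X\cdot\bigg[\frac{x^u}{f_1^{b_1+1}\cdots f_r^{b_r+1}}\bigg].
$$
The sum is over those $u\in\Z^n_{\geq0}$ and $b\in\Z^r_{\geq0}$ that satisfy $u+\one\in\sum_{i=1}^r(b_i+1)P(f_i)$.
\end{corollary}

To prove Theorem \ref{main}, we pass to a toric modification on which $f$ is locally a monomial, or a monomial times a transverse coordinate. Such local models are used in \cite{Lee26} to show that particular sections lie in a given step of the $V$-filtration. We must also show that the sections in \eqref{main formula} generate, and for this we need a whole complex. We replace the de Rham complex of $V^\alpha$ on the modification by a subcomplex of twisted logarithmic forms. This is a variant of the normal crossing resolution of Chen and Musta\c{t}\u{a} \cite{CM25}, chosen so that its terms do not involve the strict transform of $Z$. The terms are then sums of toric line bundles, and a convexity argument shows that they have no higher direct images. Saito's direct image theorem gives the generators. The results for several functions follow by applying Theorem \ref{main} to $\sum_iy_if_i$ and using a comparison theorem from \cite{CDMO24}. When $r\geq2$, this hypersurface typically has non-isolated singularities even if $Z$ does not.

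\subsection{Outline of the paper}
Section \ref{background} fixes notation and states the results that we quote. The toric vanishing theorem is proved in Section \ref{vanishing section}, and the logarithmic complex is studied in Section \ref{complex section}. Section \ref{hypersurface section} contains the proofs of Theorem \ref{main} and Corollary \ref{ideals}, and Section \ref{tuple section} those of Theorem \ref{tuples} and Corollary \ref{local cohomology}. We prove Theorem \ref{upper bound} in Section \ref{bound section}.

\subsection{Convention}
We work over $\C$. Unless we say otherwise, $\cD$-modules are left modules. The order filtration on $\cD_X$ is denoted by $F_\bullet\cD_X$, and it is zero in negative degrees. The sum of the entries of a multi-index $b$ is $|b|$.

\section{Background}\label{background}

\subsection{The Hodge and $V$-filtrations}\label{filtrations}
Let $\bff=(f_1,\dots,f_r)$ be a tuple of nonzero regular functions on a smooth irreducible variety $X$. On $B_{\bff}=\bigoplus_{b\in\Z^r_{\geq0}}\cO_X\partial_t^b\delta_{\bff}$, a vector field $\theta$ on $X$ and the coordinate $t_i$ act by
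\begin{equation}\label{action}
\begin{aligned}
\theta\cdot h\partial_t^b\delta_{\bff}&=\theta(h)\partial_t^b\delta_{\bff}-\sum_{i=1}^r\theta(f_i)h\,\partial_t^{b+e_i}\delta_{\bff},\\
t_i\cdot h\partial_t^b\delta_{\bff}&=f_ih\,\partial_t^b\delta_{\bff}-b_ih\,\partial_t^{b-e_i}\delta_{\bff},
\end{aligned}
\end{equation}
where $e_i$ is the $i$th standard basis vector. We put $F_pB_{\bff}=\bigoplus_{|b|\leq p}\cO_X\partial_t^b\delta_{\bff}$ and $s=-\sum_i\partial_{t_i}t_i$. The $V$-filtration is indexed as in \cite{BMS06}: it is decreasing and left-continuous, and $s+\lambda$ is nilpotent on $\Gr^\lambda_VB_{\bff}$. Each $V^\lambda B_{\bff}$ is a $\cD_X[s]$-submodule, it is compatible with \'etale pullback, and it equals $B_{\bff}$ away from the zero locus of $\bff$.

For a single function $f$, the same rules define the microlocal module $\widetilde B_f=\bigoplus_{k\in\Z}\cO_X\partial_t^k\delta_f$ and its filtration $F_\bullet$. Its $V$-filtration \cite{Sai94} consists of $\cD_X$-submodules and is given by
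\begin{equation}\label{microlocal definition}
V^\alpha\widetilde B_f=V^\alpha B_f\oplus\bigoplus_{k<0}\cO_X\partial_t^k\delta_f
\qquad\text{and}\qquad
V^{\alpha+m}\widetilde B_f=\partial_t^{-m}V^\alpha\widetilde B_f
\end{equation}
for $\alpha\in(0,1]$ and $m\in\Z$. The ideals $\widetilde V^\gamma\cO_X$ form the induced filtration on $\Gr_0^F\widetilde B_f=\cO_X$.

\subsection{Hodge ideals and local cohomology}
Suppose that $f$ defines a reduced hypersurface $Z$, and let $\alpha\in(0,1]\cap\Q$. By \eqref{action}, the map
$$
\epsilon_\alpha\colon B_f\to\cO_X[1/f]f^{-\alpha},\qquad
h\partial_t^k\delta_f\mapsto\alpha(\alpha+1)\cdots(\alpha+k-1)\,hf^{-\alpha-k}
$$
is $\cD_X$-linear. By \cite[Theorem A$'$]{MP20}, we have
\begin{equation}\label{Hodge ideal formula}
I_p(\alpha Z)f^{-\alpha-p}=\epsilon_\alpha(F_pV^\alpha B_f).
\end{equation}
We will also use the restriction theorem \cite[Theorem 13.1]{MP19b}: if $H\subset X$ is a smooth hypersurface such that $Z|_H$ is a reduced divisor, then
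\begin{equation}\label{restriction}
I_p(\alpha Z|_H)\subset I_p(\alpha Z)\cdot\cO_H.
\end{equation}

Suppose instead that $\bff$ defines a complete intersection $Z$ of codimension $r$. By \eqref{action}, the map
$$
\epsilon\colon B_{\bff}\to\cH^r_Z(\cO_X),\qquad
h\partial_t^b\delta_{\bff}\mapsto\bigg[\frac{b_1!\cdots b_r!\,h}{f_1^{b_1+1}\cdots f_r^{b_r+1}}\bigg]
$$
is $\cD_X$-linear and vanishes on each $t_iB_{\bff}$. By \cite[Theorem 1.4]{CDMO24}, we have
\begin{equation}\label{local cohomology formula}
F_p\cH^r_Z(\cO_X)=\epsilon(F_pV^rB_{\bff}).
\end{equation}

\subsection{From several functions to one}\label{Cayley}
Let $\bff$ be as in Section \ref{filtrations}, and consider $g=\sum_iy_if_i$ on $X\times\A^r$. We write $z$ in place of $t$ for the graph coordinate of $g$, and we identify quasi-coherent sheaves on $X\times\A^r$ with their direct images on $X$. Grade $\widetilde B_g$ by placing $\cO_Xy^b\partial_z^k\delta_g$ in degree $|b|-k$. Then $\cD_X$ preserves degrees and $\partial_{y_i}$ lowers them by one. The operator $\sum_iy_i\partial_{y_i}-s$ acts on the degree $m$ part as multiplication by $m$, so the steps of the $V$-filtration are graded submodules.

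Define an $\cO_X$-linear map $\phi\colon\widetilde B_g\to B_{\bff}$ by $\phi(y^b\partial_z^k\delta_g)=\partial_t^b\delta_{\bff}$. It follows from \eqref{action} that
\begin{equation}\label{phi rules}
\phi\text{ is $\cD_X$-linear}\qquad\text{and}\qquad\phi\circ\partial_{y_i}=-t_i\circ\phi.
\end{equation}
On the degree zero part $\widetilde B_g^{(0)}$, the map $\phi$ is bijective and identifies the Hodge filtrations. By \cite[Section 3]{CDMO24}, it also identifies the $V$-filtrations. Therefore
\begin{equation}\label{comparison}
F_pV^\lambda B_{\bff}=\phi\big(F_pV^\lambda\widetilde B_g\cap\widetilde B_g^{(0)}\big).
\end{equation}

\subsection{Direct images}\label{direct images}
Let $Y$ be smooth of dimension $n$ and let $(M,F)$ be a filtered $\cD_Y$-module. Its de Rham complex $(\DR(M),\nabla)$ has the term $\DR^i(M)=\Omega^i_Y\otimes M$ in cohomological degree $i-n$. We filter it by
$$
F_p\DR^i(M)=\Omega_Y^i\otimes F_{p-n+i}M.
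$$
Let $\pi\colon Y\to X$ be a projective morphism to an open subset of $\A^n$. The direct image of $M$, as a complex of right $\cD_X$-modules, is $R\pi_*\DR_\pi(M)$, where
$$
\DR_\pi(M)=\DR(M)\otimes_{\pi^{-1}\cO_X}\pi^{-1}\cD_X=\bigoplus_{c\in\Z^n_{\geq0}}\DR(M)\otimes\partial_x^c
$$
has differential
\begin{equation}\label{relative differential}
\eta\otimes\partial_x^c\mapsto\nabla\eta\otimes\partial_x^c+\sum_{j=1}^n(\pi^*dx_j\wedge\eta)\otimes\partial_x^{c+e_j}
\end{equation}
and filtration $F_p\DR_\pi(M)=\bigoplus_cF_{p-|c|}\DR(M)\otimes\partial_x^c$. Where $\pi$ is an isomorphism, the degree zero cohomology is identified with $M$ by
\begin{equation}\label{obvious}
(dx\otimes m)\otimes\partial_x^c\mapsto(-1)^{|c|}\partial_x^c\,m,\qquad dx=dx_1\wedge\cdots\wedge dx_n.
\end{equation}

\begin{theorem}[Saito]\label{Saito}
Let $f\in\cO_X(X)$ be nonzero. Suppose that $Y$ is irreducible and that $\pi$ is an isomorphism over $X\setminus V(f)$, and put $h=f\circ\pi$. For all $\alpha>0$ and $p\geq 0$, there is an isomorphism of sheaves
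$$
R^0\pi_*F_p\DR_\pi(V^\alpha B_h)\xrightarrow{\ \sim\ }F_pV^\alpha B_f
$$
that is given by \eqref{obvious} over $X\setminus V(f)$.
\end{theorem}

This is the strictness of the direct image with respect to the pair of filtrations $(F,V)$ \cite[Proposition 3.3.17 and Th\'eor\`eme 5.3.1]{Sai88a}. Indeed, the degree zero direct image of $B_h$ is the filtered direct sum of $B_f$ and a module supported in $t=0$, and $V^\alpha$ vanishes on the latter for $\alpha>0$. See also \cite[Section 3]{BS05} and \cite[Section 2]{CM25}.

\subsection{Non-degeneracy and toric modifications}\label{toric}
Let $f=\sum_uc_ux^u$ be a nonzero polynomial with $f(0)=0$. Its Newton polyhedron $P=P(f)$ is the convex hull of the sets $u+\R^n_{\geq0}$ with $c_u\neq0$, and its term ideal is $\fa=(x^u\mid c_u\neq0)$. For $v\in\R^n_{\geq0}$, put
$$
d(v)=\min_{u\in P}\langle v,u\rangle
\qquad\text{and}\qquad
f_v=\sum_{\langle v,u\rangle=d(v)}c_ux^u.
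$$
The function $d$ is nonnegative and concave, and it is linear on each cone of the normal fan of $P$.

\begin{definition}[\cite{Kou76}, \cite{Kho77}]
A tuple $(f_1,\dots,f_r)$ of such polynomials is \emph{Khovanskii non-degenerate} if, for every $v\in\R^n_{>0}$, the differentials of $f_{1,v},\dots,f_{r,v}$ are linearly independent at each common zero of these polynomials in $(\C^*)^n$. When $r=1$, we say that $f_1$ is \emph{Newton non-degenerate}.
\end{definition}

By \cite[Theorem 11.1.9]{CLS11}, the normal fan of $P$ has a smooth refinement $\Sigma$ that keeps all of its smooth cones and gives a projective toric morphism $\pi\colon Y\to\A^n$. We fix such a refinement. For $S\subset\{1,\dots,n\}$, let $\sigma_S$ be the cone spanned by the $e_j$ with $j\in S$. Then
\begin{equation}\label{zero cones}
d(v)=0\text{ and }S=\{j\mid v_j>0\}\quad\Longrightarrow\quad\sigma_S\in\Sigma.
\end{equation}
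Indeed, in this case $P$ has a vertex $u$ with $u_j=0$ for all $j\in S$. The normal cone at $u$ contains $\sigma_S$. Since $\sigma_S$ is a face of $\R^n_{\geq0}$, it is a face of this normal cone, and it is smooth.

For a ray $\rho$ of $\Sigma$, let $v_\rho$ be its primitive generator and $D_\rho\subset Y$ its divisor. We write $D_j$ for the divisor of the ray through $e_j$, and we put
$$
A=\sum_\rho d(v_\rho)D_\rho,\qquad E=A_{\rm red},\qquad S_0=\{j\mid d(e_j)=0\}.
$$
By \eqref{zero cones}, the invariant prime divisors not contained in $E$ are exactly the $D_j$ with $j\in S_0$, and $Y\setminus E\to\A^n$ is an open immersion. Since $\fa\cdot\cO_Y=\cO_Y(-A)$, the morphism $\pi$ is an isomorphism over $\A^n\setminus V(\fa)$, and in particular over $\A^n\setminus V(f)$. Write ${\rm div}(f\circ\pi)=A+Z'$. The following fact goes back to \cite{Var76}.

\begin{lemma}\label{resolution}
If $f$ is Newton non-degenerate, then over some open neighborhood $X$ of $0$, the divisor $Z'$ is smooth and $E+Z'$ is a reduced simple normal crossing divisor.
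\end{lemma}

\begin{proof}
Since $\pi$ is proper, it is enough to work near a point $Q\in\pi^{-1}(0)$. Choose a maximal cone of $\Sigma$ with generators $v_1,\dots,v_n$ such that $Q$ lies in the orbit $O$ of the face spanned by $v_1,\dots,v_l$. As $\pi(Q)=0$, the vector $v=v_1+\cdots+v_l$ lies in $\R^n_{>0}$. In the corresponding coordinates $w_1,\dots,w_n$, we have
$$
f\circ\pi=f'(w)\prod_jw_j^{d(v_j)}
\qquad\text{and}\qquad
f_v\circ\pi=f'(0,\dots,0,w_{l+1},\dots,w_n)\prod_jw_j^{d(v_j)},
$$
where $f'$ defines $Z'$. Since $\pi$ is an isomorphism on tori, non-degeneracy shows that $f'|_O$ has nonzero differential at each of its zeros. Hence either $f'(Q)\neq0$, or $f',w_1,\dots,w_l$ are part of a system of coordinates at $Q$.
\end{proof}

\section{A toric vanishing theorem}\label{vanishing section}

We keep the notation of Section \ref{toric}; non-degeneracy plays no role here. For rational $\gamma>0$, put
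\begin{equation}\label{forms}
\Omega^i_\gamma=\Omega^i_Y(\log E)(-\lceil\gamma A\rceil)\subset\Omega^i_Y.
\end{equation}
The purpose of this section is to compute the direct images that we need. The statement is of the same type as the vanishing theorems of Demazure and of Bott, Steenbrink, and Danilov (see \cite[Chapter 9]{CLS11}), and the proof adapts the convexity argument for the former.

\begin{theorem}\label{vanishing}
We have $R^q\pi_*\Omega^i_\gamma=0$ for all $i$ and all $q>0$. Moreover, $\pi_*\Omega^n_\gamma=\cN_P^\gamma\,dx$.
\end{theorem}

\begin{proof}
The forms $\omega_I=\bigwedge_{j\in I}dx_j/x_j$ with $|I|=i$ are a basis of the sheaf of $i$-forms with logarithmic poles along the full toric boundary. The subsheaf $\Omega^i_Y(\log E)$ consists of the forms with no pole at the generic point of $D_j$ for $j\in S_0$. At that point $\pi$ is an isomorphism, so $\sum_Ih_I\omega_I$ has no pole there if and only if $h_I$ vanishes along $D_j$ whenever $j\in I$. Hence
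$$
\Omega^i_\gamma=\bigoplus_{|I|=i}L_I\,\omega_I,
\qquad\text{where}\qquad
L_I=\cO_Y\Big(-\lceil\gamma A\rceil-\sum_{j\in I\cap S_0}D_j\Big).
$$

Fix $I$ and $u\in\Z^n$. The function $\psi(v)=\langle v,u\rangle-\gamma d(v)$ is convex on $\R^n_{\geq0}$ and linear on each cone of $\Sigma$. Put $T=\{j\in I\cap S_0\mid u_j=0\}$, and note that $\psi(e_j)=0$ for $j\in T$. Call a ray $\rho$ \emph{bad} if $x^u$ is not a section of $L_I$ at the generic point of $D_\rho$. This happens exactly when $\psi(v_\rho)<0$, or $v_\rho=e_j$ for some $j\in T$.

The fan $\Sigma$ triangulates the simplex $\Delta=\{v\in\R^n_{\geq0}\mid\sum_jv_j=1\}$. Let $K$ be the union of those simplices whose vertices all lie on bad rays. By \cite[Theorem 9.1.3]{CLS11}, we have
$$
H^q(Y,L_I)_u\simeq\widetilde H^{q-1}(K,\C).
$$
For the first assertion, it is thus enough to show that $K$ is empty or contractible.

Suppose first that $\psi\geq0$ on $\Delta$. Then the vertices of $K$ are the $e_j$ with $j\in T$. For $v=\sum_{j\in T}e_j$, we have $0\leq\psi(v)=-\gamma d(v)$, so $d(v)=0$. By \eqref{zero cones}, $K$ is empty or a simplex.

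Suppose next that $U=\{v\in\Delta\mid\psi(v)<0\}$ is nonempty, and put $W=U\cup K$. We have $\psi\leq0$ on $W$. By convexity, a segment from a point of $U$ to a point of $W$ lies in $U$, except possibly for its endpoint. Therefore $W$ is star-shaped, hence contractible. Every point of $W$ has a positive barycentric coordinate at some bad vertex. Setting the barycentric coordinates at the other vertices equal to zero and rescaling thus defines a continuous retraction $W\to K$. It follows that $K$ is contractible.

Finally, take $I=\{1,\dots,n\}$. The monomial $x^u$ is a global section of $L_I$ if and only if $u\in\gamma P$ and $u_j\geq1$ for $j\in S_0$. For $j\notin S_0$, the condition $u\in\gamma P$ already gives $u_j\geq\gamma d(e_j)>0$. Since $x^u\omega_I=x^{u-\one}dx$, the second assertion follows.
\end{proof}

\section{A logarithmic model for the $V$-filtration}\label{complex section}

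In this section, $Y$ is any smooth irreducible variety of dimension $n$ and $h\in\cO_Y(Y)$ is nonzero. We assume that ${\rm div}(h)=A+Z'$, where $A$ is effective with support $E$, the divisor $Z'$ is smooth, and $E+Z'$ is reduced with simple normal crossings. Define $\Omega^i_\gamma$ by \eqref{forms}. We fix $\alpha\in(0,1]\cap\Q$ and put
$$
C^i=\bigoplus_{k\geq0}\Omega^i_{\alpha+k}\,\partial_t^k\delta_h\subset\DR^i(B_h).
$$
The de Rham differential is given by
$$
\nabla(\eta\,\partial_t^k\delta_h)=d\eta\,\partial_t^k\delta_h-(dh\wedge\eta)\,\partial_t^{k+1}\delta_h.
$$
The exterior derivative maps $\Omega^i_\gamma$ to $\Omega^{i+1}_\gamma$, and $dh$ is a section of $\Omega^1_Y(\log E)(-A)$. Hence $C^\bullet$ is a subcomplex. We give it the induced filtration, so that $F_pC^i$ is the sum of the terms with $k\leq p-n+i$.

\begin{theorem}\label{model}
The complex $C^\bullet$ is contained in $\DR(V^\alpha B_h)$, and for every $p$ the inclusion
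$$
F_pC^\bullet\hookrightarrow F_p\DR(V^\alpha B_h)
$$
is a quasi-isomorphism.
\end{theorem}

Closely related resolutions appear in \cite{CM25}. We give a direct proof, beginning with the monomial case. Let $h=w^a$ on $\A^n$, with $a\neq0$, and put $L=\{j\mid a_j>0\}$. Define $b\in\Z^n_{\geq0}$ by $b_j=\lceil\alpha a_j\rceil-1$ for $j\in L$ and $b_j=0$ otherwise. It is well known that
$$
V^\alpha B_h=\cD_{\A^n}\cdot w^b\delta_h
$$
(see \cite[Section 3]{Sai90} and \cite[Section 2]{BS05}). We embed $B_h$ in $\C[w^{\pm1},s]h^s$ by the $\cD_{\A^n}$-linear map
$$
\partial_t^k\delta_h\mapsto(-1)^ks(s-1)\cdots(s-k+1)h^{s-k}.
$$
Under this embedding, the Hodge filtration is the filtration by the degree in $s$.

\begin{lemma}\label{monomial}
For $h=w^a$, the following hold:
\begin{enumerate}
\item[i)] We have $V^\alpha B_h=\bigoplus_{u\in\Z^n}\C[s]\,q_u(s)\,w^uh^s$, where
$$
q_u(s)=\prod_{j=1}^n\ \prod_{u_j<m\leq b_j}(a_js+m).
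$$
\item[ii)] We have $F_pV^\alpha B_h=F_p\cD_{\A^n}\cdot w^b\delta_h$ for all $p$.
\item[iii)] The complex $\Gr^F_p\DR(V^\alpha B_h)$ is exact at its $i$-form term for every $i\neq n-p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $R_u=\prod_{u_j\geq b_j}w_j^{u_j-b_j}\prod_{u_j<b_j}\partial_{w_j}^{b_j-u_j}$. Every differential operator of multidegree $u-b$ is a polynomial in the $w_j\partial_{w_j}$ times $R_u$. We have $R_u(w^bh^s)=q_u(s)w^uh^s$, and $w_j\partial_{w_j}$ acts on $\C[s]w^uh^s$ as multiplication by $a_js+u_j$. This proves i). If $q_u\neq0$, then its degree equals the order of $R_u$. Since multiplication by $s$ on $\C[s]w^uh^s$ is given by an operator of order one, ii) follows.

For iii), identify $\Gr^FB_h$ with $\C[w,\tau]$, where $\tau$ is the symbol of $\partial_t$. The ring $S=\Gr^F\cD_{\A^n}=\C[w,\xi]$ acts through $\xi_j\mapsto-\tau\,\partial_{w_j}h$. By ii), the module $\Gr^FV^\alpha B_h$ is isomorphic to the image of this homomorphism $S\to\C[w,\tau]$. Fix $j_0\in L$. The kernel contains the $n-1$ elements
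$$
\xi_j\quad(j\notin L),\qquad a_j^{-1}w_j\xi_j-a_{j_0}^{-1}w_{j_0}\xi_{j_0}\quad(j\in L\setminus\{j_0\}).
$$
Modulo these elements, $S$ is spanned by the monomials $(w_{j_0}\xi_{j_0})^mw^c\xi^{c'}$, where $c'$ is supported in $L$ and $c_jc'_j=0$ for all $j$. Up to nonzero scalars, their images are the distinct monomials $(\tau h)^{m+|c'|}w^{c-c'}$. Hence the $n-1$ elements generate the kernel. They form a regular sequence, because the image has dimension $n+1$.

These elements are linear in $\xi$. Their Koszul complex therefore shows that
$$
\Tor_m^S\big(S/(\xi),\Gr^FV^\alpha B_h\big)
$$
is concentrated in degree $m$. The cohomology of $\Gr^F_p\DR(V^\alpha B_h)$ at the $i$-form term is the degree $p$ part of this module for $m=n-i$, which gives iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
The filtrations vanish for $p<0$, so we may prove the second assertion on graded pieces, where the differentials are $\cO_Y$-linear. Both assertions are then \'etale local. Away from $V(h)$ the two complexes are equal. Near a point of $V(h)$, after extracting a root of a unit, we may assume that $Y=\A^n$ and $h=w^a$, where either $Z'=0$, or $Z'=V(w_1)$ and $a_1=1$. In the second case $b_1=0$. Let $L_E\subset L$ index the components of $E$.

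In the basis $dw_I$, the coefficients of a section of $\Omega^i_{\alpha+k}$ are divisible by $w^c$, where $c_j=b_j+ka_j$ for $j\in L_E$ and $c_j=0$ otherwise. We have
$$
w^c\partial_t^k\delta_h=(-1)^ks(s-1)\cdots(s-k+1)\,w^{c-ka}h^s.
$$
The polynomial $q_{c-ka}$ equals $1$ if $Z'=0$, and it equals $s(s-1)\cdots(s-k+1)$ if $Z'=V(w_1)$. By Lemma \ref{monomial} i), we get $w^c\partial_t^k\delta_h\in V^\alpha B_h$. This proves the first assertion.

Write $dh=\omega\prod_{j\in L_E}w_j^{a_j}$. In the two cases we have, respectively,
$$
\omega=\sum_{j\in L_E}a_j\frac{dw_j}{w_j}
\qquad\text{and}\qquad
\omega=dw_1+w_1\sum_{j\in L_E}a_j\frac{dw_j}{w_j}.
$$
Thus $\omega$ is part of a basis of $\Omega^1_Y(\log E)$, and the complex $(\Omega^\bullet_Y(\log E),\omega\wedge)$ is exact. The complex $\Gr^F_pC^\bullet$ is isomorphic to its part in form degrees $i\geq n-p$, so it is exact for $i\neq n-p$.

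By Lemma \ref{monomial} iii), it remains to compare the cohomology for $i=n-p$. Both graded complexes start in this degree. Their cohomology sheaves there are the kernels of $dh\wedge$ on $\Omega^i_\alpha$ and on $w^b\Omega^i_Y$, by Lemma \ref{monomial} ii). Let $\eta\in\Omega^i_Y$ satisfy $dh\wedge\eta=0$, and let $j\in L_E$. Multiplying $(dh/h)\wedge\eta=0$ by $w_j$, we see that all coefficients of $dw_j\wedge\eta$ are divisible by $w_j$. In other words, the coefficient of $dw_I$ in $\eta$ is divisible by $w_j$ whenever $j\in L_E\setminus I$. Hence $\eta\in\Omega^i_Y(\log E)(-E)$ and $w^b\eta\in\Omega^i_\alpha$. The two kernels are therefore equal.
\end{proof}

\section{Newton non-degenerate hypersurfaces}\label{hypersurface section}

We now combine the two previous sections to prove Theorem \ref{main}, and then derive its consequences.

\begin{proof}[Proof of Theorem \ref{main}]
Choose $X$ as in Lemma \ref{resolution}, replace $Y$ by $\pi^{-1}(X)$, and put $h=f\circ\pi$. The complex $C^\bullet$ of Section \ref{complex section} is stable under wedge product with regular $1$-forms. By \eqref{relative differential},
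$$
K_p^\bullet=\bigoplus_{|c|\leq p}F_{p-|c|}C^\bullet\otimes\partial_x^c
$$
is thus a subcomplex of $F_p\DR_\pi(V^\alpha B_h)$. Filter both complexes by the subcomplexes where $|c|\geq j$. These filtrations are finite, and on the graded pieces the inclusion is a direct sum of copies of $F_{p-j}C^\bullet\hookrightarrow F_{p-j}\DR(V^\alpha B_h)$. By Theorem \ref{model}, the inclusion of $K_p^\bullet$ is a quasi-isomorphism.

Each term of $K_p^\bullet$ is a finite direct sum of sheaves $\Omega^i_{\alpha+k}$. Theorem \ref{vanishing} gives $R\pi_*K_p^\bullet=\pi_*K_p^\bullet$. The last term of this complex sits in cohomological degree zero, so Theorem \ref{Saito} yields a surjection
$$
\pi_*K_p^n=\bigoplus_{k+|c|\leq p}\big(dx\otimes\cN_P^{\alpha+k}\partial_t^k\delta_f\big)\otimes\partial_x^c\longrightarrow F_pV^\alpha B_f.
$$
Over $X\setminus V(f)$, this map is given by \eqref{obvious}. That formula defines a map to $B_f$ on all of $X$, and $B_f$ is a free $\cO_X$-module, so the two maps agree everywhere. The image is the right-hand side of \eqref{main formula}.
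\end{proof}

\begin{lemma}\label{formal}
Suppose that \eqref{main formula} holds on an open set $W\subset\A^n$ for all $p\geq0$ and all rational $\alpha\in(0,1]$. Then the following hold on $W$:
\begin{enumerate}
\item[i)] For all $p\in\Z$ and $\gamma\in\Q$, we have
$$
F_pV^\gamma\widetilde B_f=\sum_{k\in\Z,\ k\leq p}F_{p-k}\cD_W\cdot\cN_P^{\gamma+k}\partial_t^k\delta_f.
$$
\item[ii)] Wherever $Z=V(f)$ is reduced, for all $p\geq0$ and $\alpha\in(0,1]\cap\Q$, we have
$$
I_p(\alpha Z)f^{-\alpha-p}=\sum_{k=0}^pF_{p-k}\cD_W\cdot\cN_P^{\alpha+k}f^{-\alpha-k}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $\partial_t$ turns the equality in i) for $(p,\gamma)$ into the one for $(p+1,\gamma-1)$. We may thus assume that $\gamma\in(0,1]$, in which case $\cN_P^{\gamma+k}=\cO_W$ for $k<0$. By \eqref{microlocal definition} and \eqref{main formula}, the left-hand side is contained in the right-hand side, and each $\cN_P^{\gamma+k}\partial_t^k\delta_f$ lies in $F_kV^\gamma\widetilde B_f$. The latter gives the opposite inclusion, since $V^\gamma\widetilde B_f$ is a $\cD_W$-module. Part ii) follows by applying $\epsilon_\alpha$ to \eqref{main formula} and using \eqref{Hodge ideal formula}.
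\end{proof}

\begin{proof}[Proof of Corollary \ref{ideals}]
The symbol of $\partial_{x_j}$ acts on $\Gr^F\widetilde B_f$ as $-\partial_{x_j}(f)\partial_t$. Hence the image of $F_j\cD_X\cdot\cN_P^{\gamma-j}\partial_t^{-j}\delta_f$ in $\Gr^F_0\widetilde B_f$ is $J_f^{\,j}\cN_P^{\gamma-j}$, and part i) follows from Lemma \ref{formal} i) with $p=0$. Part ii) is Lemma \ref{formal} ii).
\end{proof}

Let $b_{f,0}(s)$ be the Bernstein-Sato polynomial of $f$ at $0$. By \cite[Section 1.3]{Sai17}, the first jumping number of $\widetilde V^\bullet\cO_{X,0}$ is the minimal exponent $\widetilde\alpha_0(f)$, and if $\gamma<\widetilde\alpha_0(f)+1$ is any jumping number, then $-\gamma$ is a root of $b_{f,0}(s)/(s+1)$.

\begin{corollary}\label{roots}
Let $f\in(x_1,\dots,x_n)^2$ be Newton non-degenerate, with term ideal $\fa$. If $x_jx^u\notin\fa$ for all $j$, then $\nu_P(u)$ is a jumping number of $\widetilde V^\bullet\cO_{X,0}$. If in addition $\nu_P(u)<\nu_P(0)+1$, then $-\nu_P(u)$ is a root of $b_{f,0}(s)/(s+1)$.
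\end{corollary}

\begin{proof}
The monomial ideal $\fa'=\sum_j(\fa:x_j)$ contains $J_f$. By Corollary \ref{ideals}, we have
$$
\cN_P^\gamma\subset\widetilde V^\gamma\cO_X\subset\cN_P^\gamma+\fa'.
$$
Since $x^u\notin\fa'$, it follows that $x^u\in\widetilde V^\gamma\cO_{X,0}$ if and only if $\gamma\leq\nu_P(u)$. This applies in particular to $u=0$ and recovers the known equality $\widetilde\alpha_0(f)=\nu_P(0)$ (see \cite{Lee26}). Both assertions follow.
\end{proof}

\begin{example}
The polynomial $f=x^2y^2+y^2z^2+z^2x^2$ is Newton non-degenerate and is singular along the three coordinate axes. We have
$$
\nu_P(u)=\min\Big\{\frac{|u|+3}{4},\ \min_{i<j}\frac{u_i+u_j+2}{2}\Big\}.
$$
Put $\fm=(x,y,z)$ and $\mathfrak c=(xy,yz,zx)$. Corollary \ref{ideals} gives
$$
\begin{array}{c|cccccc}
\gamma&(0,\frac34]&(\frac34,1]&(1,\frac54]&(\frac54,\frac32]&(\frac32,\frac74]&(\frac74,2]\\[1mm]\hline
\rule{0pt}{13pt}\widetilde V^\gamma\cO_X&\cO_X&\fm&\mathfrak c&\fm\mathfrak c&J_f+\mathfrak c^2&\fm(J_f+\mathfrak c^2).
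\end{array}
$$
Only the first two entries are multiplier ideals of $f$, and the last two are not monomial. Applying Corollary \ref{roots} to $1$, $x$, $xy$, and $xyz$ shows that $-\frac34$, $-1$, $-\frac54$, and $-\frac32$ are roots of $b_{f,0}(s)/(s+1)$.
\end{example}

\section{Totally non-degenerate systems}\label{tuple section}

Throughout this section, $\bff=(f_1,\dots,f_r)$ is totally non-degenerate, $g=\sum_iy_if_i$, and $G=P(g)$. We first show that Theorem \ref{main} applies to $g$ on a sufficiently large open set.

\begin{lemma}\label{product neighborhood}
There is an open neighborhood $X$ of $0\in\A^n$ such that formula \eqref{main formula} for $g$ holds on $X\times\A^r$, for all $p\geq0$ and all rational $\alpha\in(0,1]$.
\end{lemma}

\begin{proof}
The polynomial $g$ is Newton non-degenerate, as observed in \cite{Lee26}. Indeed, its initial form for a positive weight vector is $\sum_{i\in I}y_if_{i,v}$ for some nonempty set $I$ and some $v\in\R^n_{>0}$. At a critical point in the torus we would have $f_{i,v}=0$ for $i\in I$ and $\sum_{i\in I}y_i\,df_{i,v}=0$, contradicting the non-degeneracy of $(f_i)_{i\in I}$.

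By Theorem \ref{main}, the formula holds on an open neighborhood $W$ of the origin in $\A^{n+r}$. Choose an affine open neighborhood $X$ of $0$ with $X\times\{0\}\subset W$. Let $M$ and $M'$ be the modules of sections of the two sides over $X\times\A^r$. Both are graded for the grading of Section \ref{Cayley}. The support of a homogeneous element of $(M+M')/(M\cap M')$ is closed, stable under scaling of the $y_i$, and disjoint from $X\times\{0\}$. It is therefore empty, and $M=M'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tuples}]
Take $X$ as in Lemma \ref{product neighborhood}. We have
$$
F_j\cD_{X\times\A^r}=\sum_eF_{j-|e|}\cD_X\cdot\partial_y^e\cdot\C[y].
$$
Since the $\cN_G^\gamma$ are monomial ideals, Lemma \ref{formal} i) gives
$$
F_pV^\lambda\widetilde B_g=\sum_{u,b,e,k}F_{p-k-|e|}\cD_X\cdot\partial_y^e\big(x^uy^b\partial_z^k\delta_g\big),
$$
where $k\in\Z$ and $\nu_G(u,b)\geq\lambda+k$. The summand indexed by $(u,b,e,k)$ is homogeneous of degree $|b|-|e|-k$. The degree zero part is thus the sum of the terms with $k=|b|-|e|$. For these terms $p-k-|e|=p-|b|$, and the condition on the indices becomes $\nu_G(u,b)-|b|+|e|\geq\lambda$. By \eqref{phi rules}, we have
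$$
\phi\big(\partial_y^e(x^uy^b\partial_z^k\delta_g)\big)=(-1)^{|e|}\,t^e\cdot x^u\partial_t^b\delta_{\bff},
$$
and the theorem follows from \eqref{comparison}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{local cohomology}]
We apply \eqref{local cohomology formula} to the formula in Theorem \ref{tuples} with $\lambda=r$. The map $\epsilon$ kills the summands with $e\neq0$. The remaining summands map onto those in the corollary, and they are indexed by the pairs $(u,b)$ with
\begin{equation}\label{Cayley condition}
(u+\one,b+\one)\in(r+|b|)\,G.
\end{equation}
The points of $G$ are those of the form $(\sum_i\mu_ip_i,\mu+q)$, where $p_i\in P(f_i)$ and $\mu,q\in\R^r_{\geq0}$ with $\sum_i\mu_i=1$. The entries of $b+\one$ add up to $r+|b|$, so in \eqref{Cayley condition} we must have $q=0$ and $\mu_i=(b_i+1)/(r+|b|)$. Hence \eqref{Cayley condition} is equivalent to $u+\one\in\sum_i(b_i+1)P(f_i)$.
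\end{proof}

\section{A combinatorial upper bound for Hodge ideals}\label{bound section}

In this last section we drop the non-degeneracy assumption. We obtain $f$ by restricting the universal polynomial with the same monomials, to which our results always apply.

\begin{proof}[Proof of Theorem \ref{upper bound}]
Write $f=\sum_{i=1}^r\kappa_ix^{a_i}$, with distinct exponents $a_i$ and nonzero coefficients $\kappa_i$. Put $g=\sum_iy_ix^{a_i}$ and $G=P(g)$. The tuple $(x^{a_1},\dots,x^{a_r})$ is totally non-degenerate, since monomials have no zeros in the torus. Take $X$ as in Lemma \ref{product neighborhood}. Since $f$ is reduced, so are $g$ and its successive restrictions to $y_1=\kappa_1,\dots,y_r=\kappa_r$, in some open neighborhood $W\subset X\times\A^r$ of $X\times\{\kappa\}$. Let $H\subset W$ be the hypersurface defined by $g$. By \eqref{restriction}, we have
\begin{equation}\label{specialize}
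I_p(\alpha Z)\subset I_p(\alpha H)\cdot\cO_{X\times\{\kappa\}}.
\end{equation}

For $k\geq0$, put $M_k=\cN_P^{\alpha+k}\cO_W\,g^{-\alpha-k}$. The projection of $G$ to $\R^n$ is $P$, so $\cN_G^{\gamma}\subset\cN_P^\gamma\cO_W$. Moreover, $x^{a_i}\cN_P^\gamma\subset\cN_P^{\gamma+1}$ for $\gamma>0$, which implies $M_k\subset M_{k+1}$ and $\partial_{y_i}M_k\subset M_{k+1}$. Lemma \ref{formal} ii) now gives
$$
I_p(\alpha H)g^{-\alpha-p}\subset\sum_{k=0}^pF_{p-k}\cD_W\cdot M_k=\sum_{k=0}^pF_{p-k}\cD_X\cdot M_k.
$$
By the Leibniz rule, $I_p(\alpha H)$ is contained in the ideal generated by the polynomials
$$
g^{\alpha+p}\,\partial_x^c\big(x^ug^{-\alpha-k}\big),\qquad\text{where }k\geq 0,\quad k+|c|\leq p,\quad\nu_P(u)\geq\alpha+k.
$$
Setting $y=\kappa$ turns these into the generators of $I_p^{\rm Newt}(f,\alpha)$, and the theorem follows from \eqref{specialize}.
\end{proof}

\end{document}
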